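\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\begin{center}
{\large\bf The sharp minimal decay regularity for quasilinear hyperbolic systems of regularity-loss type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Xu, Mori and Kawashima asked how much regularity a nonlinear dissipative system of regularity-loss type needs in order to decay at the optimal $L^1$-$L^2$ rate. We answer this question for the class of quasilinear symmetric hyperbolic systems in $\R^n$ whose dissipative rate is $|\xi|^{\sigma_1}$ at low frequencies and $|\xi|^{-\sigma_2}$ at high frequencies. We assume $n>\sigma_1$, or $n\ge\sigma_1-1$ for a class of balance laws. Small data in $H^s\cap L^1$ give global solutions with the optimal decay if
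$$s>\max\Big\{\frac{n\sigma_2}{2\sigma_1},\ \frac n2+1+\sigma_2,\ \frac n2+1+\frac{\sigma_1(1+\sigma_2)}{n}\Big\}.$$
For all even $\sigma_1,\sigma_2$ in this range the index cannot be lowered. Below either of the last two numbers there are systems for which arbitrarily small data blow up. We also show that the exact index of the Hosono--Kawashima radiating gas model is $7/2$, and that the index of the Timoshenko system with a genuinely nonlinear shear law lies between $5/2$ and $7/2$.
\end{abstract}

\section{Introduction}
Plasmas with friction, damped elastic beams and many other media are described near an equilibrium by a system of the form
\begin{equation}\label{sys}
A^0(w)w_t+\sum_{j=1}^nA^j(w)w_{x_j}+Lw=R(w),\qquad w|_{t=0}=w_0,
\end{equation}
for $(t,x)\in[0,\infty)\times\R^n$ and $w\in\R^m$. The matrices $A^j(w)$ are real, symmetric and smooth near $w=0$, and $A^0(w)$ is positive definite. The source $R(w)=O(|w|^2)$ is smooth. The constant real matrix $L$ satisfies $L+L^\top\ge0$, but need not be symmetric.

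Set $\Phi(\xi)=A^0(0)^{-1}(i\sum_jA^j(0)\xi_j+L)$. Our only quantitative assumption on the dissipation concerns the linearized system.

\medskip\noindent\textbf{Condition (D).} There are $\sigma_1\ge2$ and $\sigma_2>0$ such that
\begin{equation}\label{D}
|e^{-t\Phi(\xi)}|\le Ce^{-c\eta(\xi)t},\qquad \eta(\xi)=\frac{|\xi|^{\sigma_1}}{(1+|\xi|^2)^{(\sigma_1+\sigma_2)/2}},
\end{equation}
for all $t\ge0$ and $\xi\in\R^n$.

\medskip
The type $(a,b)$ of \cite{UDK1,UDK2}, with integers $1\le a<b$, is the case $\sigma_1=2a$, $\sigma_2=2(b-a)$. Quadratic terms must also be no stronger than the dissipation at low frequencies. We ensure this as follows.

\medskip\noindent\textbf{Condition (N).} One of the following holds.
\begin{itemize}
\item[(N1)] $n>\sigma_1$.
\item[(N2)] $n\ge\sigma_1-1$, $R=0$, each $A^j=Df^j$ $(0\le j\le n)$ is a Jacobian matrix, and $\Phi(0)$ has no nonzero imaginary eigenvalue.
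\end{itemize}
Case (N2) describes balance laws whose source is linear in the entropy variables. When $\sigma_1=2$, it allows every dimension.

Without regularity-loss, a general nonlinear theory is available, see \cite{HN,Y,Sr}. With regularity-loss, the general works \cite{UDK1,CLSZ} concern the linear problem, and nonlinear results have mostly been obtained model by model. Hosono and Kawashima \cite{HK} treated a radiating gas model, and Ide and Kawashima \cite{IK} treated the Timoshenko system, in both cases in high Sobolev norms.

Xu, Mori and Kawashima \cite{XMK1} introduced the notion of minimal decay regularity and asked which index characterizes it. For the Euler-Maxwell equations they showed that $H^3$ suffices. This was lowered to $B^{5/2}_{2,1}$ in \cite{XK}; see also \cite{CPSX}. The space $B^{3/2}_{2,1}$ was reached in \cite{XMK2} for the Timoshenko system with a linear shear law.

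\begin{rem}
In \cite{XMK1,XK,XMK2} the regularity of the local existence theory is already enough. In those two models, however, the weakly damped waves travel at speeds which do not depend on the solution. Our results show that the conclusion fails for general systems.
\end{rem}

We use the notion of \cite{XMK1} in the following precise form.

\begin{defn}
For a given system, $s_G$ is the infimum of all $s>n/2+1$ such that every sufficiently small $w_0\in H^s\cap L^1$ gives a solution in $C([0,\infty);H^s)$. The minimal decay regularity $s_D$ is the infimum of those $s$ for which, in addition,
\begin{equation}\label{opt}
\|w(t)\|_{L^2}\le C\|w_0\|_{H^s\cap L^1}(1+t)^{-\frac{n}{2\sigma_1}}.
\end{equation}
\end{defn}

To state the results, put
\begin{equation}\label{index}
\theta_*=\max\Big\{\sigma_2,\ \frac{\sigma_1(1+\sigma_2)}n\Big\},\qquad s_*=\frac n2+1+\theta_*.
\end{equation}

\begin{thm}\label{thm1}
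Assume (D) and (N), and let $s>s_*$. If $\|w_0\|_{H^s\cap L^1}$ is sufficiently small, then \eqref{sys} has a unique solution $w\in C([0,\infty);H^s)\cap C^1([0,\infty);H^{s-1})$. If also $s>n\sigma_2/(2\sigma_1)$, then \eqref{opt} holds.
\end{thm}

Our main result is that each of these restrictions is necessary.

\begin{thm}\label{thm2}
Let $\sigma_1,\sigma_2$ be positive even integers, $n\ge\sigma_1-1$ and $s\ge0$.
\begin{itemize}
\item[(i)] If $s<s_*$, there is a system satisfying (D) and (N2), with $A^0=I$ and quadratic fluxes, which has Schwartz initial data, arbitrarily small in $H^s\cap L^1$, whose classical solutions blow up in finite time.
\item[(ii)] If $s<n\sigma_2/(2\sigma_1)$, then \eqref{opt} fails for a linear system satisfying (D) and (N2).
\end{itemize}
For these systems neither exponent in \eqref{D} can be improved.
\end{thm}

\begin{cor}
Let $\sigma_1,\sigma_2,n$ be as in Theorem \ref{thm2}. Over all systems satisfying (D) and (N),
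$$\sup s_G=s_*,\qquad \sup s_D=\max\Big\{s_*,\frac{n\sigma_2}{2\sigma_1}\Big\}.$$
For the type $(1,2)$, both suprema equal $15/2$ if $n=1$, $5$ if $n=2$, and $n/2+3$ if $n\ge3$.
\end{cor}

\begin{rem}
The three numbers come from three mechanisms. The number $n\sigma_2/(2\sigma_1)$ is linear. Next, a wave of frequency $\lambda$ survives for a time $\lambda^{\sigma_2}$, so it can break if its slope is much larger than $\lambda^{-\sigma_2}$. This gives $n/2+1+\sigma_2$. Finally, the low frequencies form a diffusion wave of height $t^{-n/\sigma_1}$, which shifts the characteristic speeds. The shift can disconnect the wave from the damped components for as long as $\lambda t^{-n/\sigma_1}\gg\lambda^{-\sigma_2}$. The survival time then approaches $\lambda^{\sigma_1(1+\sigma_2)/n}$.
\end{rem}

For the type $(1,2)$ on the line, distinct characteristic speeds exclude the last mechanism.

\begin{thm}\label{thm3}
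Let $n=1$ and $\sigma_1=\sigma_2=2$. Assume (D), (N2), and that $A^0(0)^{-1}A^1(0)$ has distinct eigenvalues. Then $s_G\le s_D\le7/2$. Both equalities hold for the system
\begin{equation}\label{three}
u_t+uu_x+q=0,\qquad q_t+p_x+p-u=0,\qquad p_t+q_x-q+p=0.
\end{equation}
\end{thm}

\begin{rem}
The indices above are sharp for classes of systems. A particular system may need less, as the Euler-Maxwell equations do. We do not decide the endpoint values of $s$.
\end{rem}

Let us describe the proofs. Theorem \ref{thm1} combines a high-order energy estimate with linear decay, as in \cite{KlP}, and lets the highest norm grow slowly, as in \cite{HK,IK}. The sharp index is reached by using Duhamel's formula only in a ball of frequencies which expands with time.

For Theorem \ref{thm2} we use chains of coupled waves. Other chain models appear in \cite{UDK2}, and the weakly damped mode of ours is the edge state of the chain in \cite{SSH}. We attach two arms to a Burgers mode, and the diffusion wave moves the arms in opposite directions. This suppresses the damping, while the dispersive effects of the two arms cancel exactly. Blow-up then follows from $L^2$ bounds alone, by a test function taken from the kinetic formulation of scalar conservation laws \cite{Br,LPT}.

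\medskip
\textbf{Notations.} We write $f\lesssim g$ for $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. The norm of $L^p$ is $\|\cdot\|_p$, and $\|f\|_{\dot H^\ell}=\||\xi|^\ell\hat f\|_2$. Throughout, $\alpha=n/\sigma_1$.

Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{s2}, \ref{s3} and \ref{s4}. The Appendix (Section \ref{s5}) treats the radiating gas model and the Timoshenko system.

\section{The proof of Theorem \ref{thm1}}\label{s2}
We use three standard facts, see \cite{K,KP,BCD}. First, for $s>n/2+1$ problem \eqref{sys} has a unique local $H^s$ solution. It can be continued while it is bounded in $H^s$ and small in $L^\infty$. Second, with $\Lambda=(1-\Delta)^{1/2}$,
\begin{equation}\label{KP}
\|[\Lambda^s,a]g\|_2\lesssim\|\nabla a\|_\infty\|g\|_{H^{s-1}}+\|a\|_{H^s}\|g\|_\infty.
\end{equation}
Third, if $a(w)=O(|w|)$ and $Q(w)=O(|w|^2)$ are smooth, $\ell\ge0$ and $\|w\|_\infty$ is small, then
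\begin{equation}\label{comp}
\|a(w)\|_{\dot H^\ell}\lesssim\|w\|_{\dot H^\ell},\qquad \|Q(w)\|_{\dot H^\ell}\lesssim\|w\|_\infty\|w\|_{\dot H^\ell}.
\end{equation}

\subsection{Energy estimate}
Let $\theta>0$ satisfy $s>n/2+1+\theta$. Choose $0<\delta<1/2$ so small that
\begin{equation}\label{delta}
(s-n/2-1-\delta)/\theta\ge1+2\delta.
\end{equation}
For $\ell$ in the set $\mathcal I=\{0,\,1,\,n/2\pm\delta,\,n/2+1\pm\delta\}$, define
$$\gamma(\ell)=\min\Big\{\frac\alpha2+\frac\ell{\sigma_1},\ \frac{s-\ell}\theta-\delta\Big\},\qquad
N(t)=\sup_{0\le\tau\le t}\sum_{\ell\in\mathcal I}(1+\tau)^{\gamma(\ell)}\|w(\tau)\|_{\dot H^\ell}.$$
Put $I_0=\|w_0\|_{H^s\cap L^1}$ and $\beta=\min\{\alpha,1+1/\theta\}$. Set $b(t)=\|\nabla w\|_\infty+\|w\|_\infty$ in case (N1), and $b(t)=\|\nabla w\|_\infty+\|Lw\|_\infty$ in case (N2). In both cases $\|w_t\|_\infty\lesssim b$.

\begin{prop}\label{p21}
As long as $N(t)$ is sufficiently small,
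\begin{equation}\label{en}
\|w(t)\|_\infty\lesssim\frac{N(t)}{(1+t)^{\beta}},\qquad b(t)\lesssim\frac{N(t)}{1+t},\qquad\|w(t)\|_{H^s}\lesssim I_0(1+t)^\delta.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{delta} and $n+1\ge\sigma_1$, we have
$$\gamma(n/2\pm\delta)\ge\beta\pm\delta/\sigma_1,\qquad\gamma(n/2+1\pm\delta)\ge1\pm\delta/\sigma_1.$$
The inequality $\|f\|_\infty^2\lesssim\|f\|_{\dot H^{n/2-\delta}}\|f\|_{\dot H^{n/2+\delta}}$ gives the first estimate, and also $\|\nabla w\|_\infty\lesssim N/(1+t)$. In case (N1) we have $\beta>1$, so the second estimate follows.

In case (N2) put $L_0=\Phi(0)$. Since $e^{-tL_0}$ is bounded, $\R^m=\operatorname{Ker}L_0\oplus\operatorname{Ran}L_0$. By (N2), $e^{-tL_0}$ decays exponentially on $\operatorname{Ran}L_0$. By \eqref{sys}, the function $z=L_0w$ satisfies
$$z_t+L_0z=L_0\,O(|w||z|+|\nabla w|).$$
Integrating at each fixed $x$ and absorbing the term $|w||z|$, we get $\|z\|_\infty\lesssim N/(1+t)$. This proves the second estimate.

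Finally, apply $\Lambda^s$ to \eqref{sys} and take the inner product with $\Lambda^sw$. Use $L+L^\top\ge0$, \eqref{KP}, \eqref{comp} and $\|w_t\|_{H^{s-1}}\lesssim\|w\|_{H^s}$. The energy $\mathcal E=\int A^0(w)\Lambda^sw\cdot\Lambda^sw\,dx$ then satisfies $\mathcal E'\lesssim b\,\mathcal E$. Hence $\|w\|_{H^s}\lesssim I_0(1+t)^{CN(t)}$, and it suffices to require $CN(t)\le\delta$.
\end{proof}

\subsection{Optimal decay rate}
\begin{prop}\label{p22}
Let $\rho\ge1$ be a fixed constant, or let $\theta>\theta_*$ and $\rho=(1+t)^{1/\theta}$. As long as $N(t)$ is sufficiently small,
\begin{equation}\label{ball}
\||\xi|^\ell\hat w(t)\|_{L^2(|\xi|\le\rho)}\lesssim(I_0+N(t)^2)(1+t)^{-\gamma(\ell)},\qquad\ell\in\mathcal I.
\end{equation}
\end{prop}

\begin{proof}
Fix $t$, and hence $\rho$. We divide the proof into three steps.

\textit{Step 1.} (Linear bounds) For every $\ell\ge0$,
\begin{gather}
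\||\xi|^\ell e^{-c\eta t}\|_{L^2(|\xi|\le\rho)}\lesssim(1+t)^{-\alpha/2-\ell/\sigma_1},\label{k1}\\
\int_0^t\sup_{|\xi|\le\rho}\big(|\xi|e^{-c\eta\tau}\big)\,d\tau\lesssim(1+t)^{1-1/\sigma_1}+\rho^{1+\sigma_2}\lesssim(1+t)^\beta.\label{k2}
\end{gather}
On $|\xi|\le1$ these bounds follow by scaling. On $1\le|\xi|\le\rho$ we have $\eta\gtrsim\rho^{-\sigma_2}$. This gives the term $\rho^{1+\sigma_2}$ in \eqref{k2}. Since $t\rho^{-\sigma_2}$ grows like a positive power of $t$, the contribution of this region to \eqref{k1} decays faster than any power. The last inequality in \eqref{k2} holds because $1-1/\sigma_1\le\beta$ and, when $\theta>\theta_*$, $(1+\sigma_2)/\theta\le\beta$.

By \eqref{k1}, the initial data contribute $O(I_0(1+t)^{-\gamma(\ell)})$ in each Duhamel formula below.

\textit{Step 2.} (Case (N1)) Write $w_t+\Phi(D)w=F$, where $F=\sum_ja^j(w)w_{x_j}+r(w)$, $a^j=O(|w|)$ and $r=O(|w|^2)$. Since $\gamma(0),\gamma(1)>1/2$,
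$$\int_0^t\|F\|_1\,d\tau\lesssim\int_0^t\|w\|_2\|w\|_{H^1}\,d\tau\lesssim N^2.$$
Together with \eqref{k1}, this bounds the Duhamel integral over $[0,t/2]$.

On $[t/2,t]$ we write $F=\operatorname{div}Q+G$ with
$$\|Q\|_{\dot H^\ell}\lesssim\|w\|_\infty\|w\|_{\dot H^\ell},\qquad\|G\|_{\dot H^\ell}\lesssim b\,\|w\|_{\dot H^\ell}.$$
For $\ell=0$ this follows from $a\,\partial w=\partial(aw)-(\partial a)w$. For $\ell>0$ it follows from \eqref{comp} and Bony's decomposition
$$a\,\partial w=\partial\big(\dot T_aw+\dot R(a,w)\big)-\dot T_{\partial a}w-\dot R(\partial a,w)+\dot T_{\partial w}a,$$
because the paraproduct $\dot T$ and the remainder $\dot R$ are bounded from $L^\infty\times\dot H^\ell$ to $\dot H^\ell$ \cite[Chapter 2]{BCD}. By \eqref{k2} and \eqref{en}, the integral over $[t/2,t]$ is at most
$$C\sup_{[t/2,t]}\Big\{\big((1+t)^\beta\|w\|_\infty+t\,b\big)\|w\|_{\dot H^\ell}\Big\}\lesssim N^2(1+t)^{-\gamma(\ell)}.$$

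\textit{Step 3.} (Case (N2)) Normalize $f^j(0)=0$ and set $v=A^0(0)^{-1}f^0(w)=w+Q^0(w)$. Then
$$v_t+\Phi(D)v=\sum_{j=1}^nQ^j(w)_{x_j}+L_0Q^0(w),\qquad Q=(Q^0,\dots,Q^n)=O(|w|^2).$$
We claim that $|e^{-\tau\Phi(\xi)}L_0|\lesssim|\xi|e^{-c\eta\tau}+e^{-c\tau}$. Only small $\xi$ need an argument. Let $\Pi(\xi)$ be the spectral projection of $\Phi(\xi)$ for the eigenvalues near $0$. Then $\Pi(0)L_0=0$, so $\Pi(\xi)L_0=O(|\xi|)$. On the complementary subspace the decay is uniformly exponential. This proves the claim.

By \eqref{comp}, the kernel $e^{-c\tau}$ and the difference $v-w$ both contribute $O(N^2(1+t)^{-\gamma(\ell)})$. The kernel $|\xi|e^{-c\eta\tau}$ is treated on $[t/2,t]$ as in Step 2. On $[0,t/2]$ we use \eqref{k1} with $\ell+1$ in place of $\ell$, and
$$\int_0^t\|Q\|_1\,d\tau\lesssim N^2\int_0^t(1+\tau)^{-2\gamma(0)}d\tau\lesssim N^2(1+t)^{1/\sigma_1}.$$
Here $2\gamma(0)\ge\min\{\alpha,2\}\ge1-1/\sigma_1$. This gives \eqref{ball}.
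\end{proof}

To prove Theorem \ref{thm1}, take $\theta_*<\theta<s-n/2-1$ and $\rho=(1+t)^{1/\theta}$. By \eqref{en},
$$\||\xi|^\ell\hat w\|_{L^2(|\xi|\ge\rho)}\le\rho^{\ell-s}\|w\|_{H^s}\lesssim I_0(1+t)^{-\gamma(\ell)}.$$
Together with \eqref{ball}, this yields
\begin{equation}\label{boot}
N(t)\lesssim I_0+N(t)^2.
\end{equation}
For small $I_0$, continuity gives $N(t)\lesssim I_0$, and the solution is global by \eqref{en}. If $s>\alpha\sigma_2/2$, then $s>\alpha\theta_*/2=\max\{\alpha\sigma_2,1+\sigma_2\}/2$. Taking $\theta$ close to $\theta_*$ and $\delta$ small, we get $\gamma(0)=\alpha/2$. This is \eqref{opt}. \qed

\section{The proof of Theorem \ref{thm2}}\label{s3}
Write $\sigma_1=2a$ and $\sigma_2=2k$.

\subsection{Construction of the systems}
Choose real symmetric $d\times d$ matrices $\Gamma_1,\dots,\Gamma_n$ with $\Gamma_i\Gamma_j+\Gamma_j\Gamma_i=2\delta_{ij}I$. Tensor products of the two real Pauli matrices provide them, and $d=1$ suffices if $n=1$. Set
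$$\cD=\sum_i\Gamma_i\partial_i,\qquad\cA=1+\cD,\qquad\cA^*=1-\cD,$$
so that $\cA\cA^*=1-\Delta$. Fix a unit vector $e\in\R^d$ and an integer $J\ge0$. On families $u=(u^j)_{|j|\le J}$ with $u^j\in\R^d$, define
$$(Mu)^j=u^{j+1}-u^{j-1}+\mathbf 1_{\{|j|=J\}}u^j,\qquad(Su)^j=\sgn(j)\,u^j,$$
where $u^{\pm(J+1)}=0$ and $\sgn(0)=0$. For $J=0$ we have $M=1$ and $S=0$.

The system consists of two blocks. The unknowns of the first block are such families $u,p_1,\dots,p_k,q_1,\dots,q_k$:
\begin{equation}\label{high}
\left\{\begin{array}{l}
\partial_tu+q_1+F=0,\\
\partial_tq_l+\cA p_l-p_{l-1}=0,\\
\partial_tp_l-\cA^*q_l+q_{l+1}=0,
\end{array}\right.\qquad1\le l\le k,
\end{equation}
with $p_0:=u$ and $q_{k+1}:=Mp_k$. The unknowns of the second block are $h_0,\dots,h_a,g_1,\dots,g_a\in\R^d$:
\begin{equation}\label{low}
\left\{\begin{array}{ll}
\partial_th_0+\cD g_1+F'=0,\\
\partial_tg_l+\cD h_{l-1}-h_l+g_l=0,&1\le l\le a,\\
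\partial_th_l+g_l+\cD g_{l+1}=0,&1\le l<a,\\
\partial_th_a+g_a+h_a=0.
\end{array}\right.
\end{equation}
With the scalars $U=e\cdot u^0$ and $\phi=e\cdot h_0$, the nonlinear terms are
$$F^0=\tfrac12\partial_1(U^2)e,\qquad F^j=\sgn(j)\cD(\phi u^j)\quad(j\ne0),$$
$$F'=\tfrac12\sum_{i,j}\sgn(j)\,\partial_i(u^j\cdot\Gamma_iu^j)\,e.$$
The nonlinear flux in the direction $x_i$ is the gradient of the cubic polynomial $\delta_{i1}U^3/6+\frac12\phi\sum_j\sgn(j)u^j\cdot\Gamma_iu^j$. Hence \eqref{high}--\eqref{low} is a symmetric system of balance laws with $A^0=I$ and $R=0$. Moreover,
$$Lw\cdot w=\sum_{|j|=J}|p_k^j|^2+\sum_l|g_l|^2+|h_a|^2\ge0.$$

The first block has an exact reduction. Put $z=(p_l,q_l)_{1\le l\le k}$ and
$$\tilde u=u+\mathcal Tz,\qquad\mathcal Tz=\sum_{l=1}^k(\cA^*)^{-l}p_l-(\cA^*)^{-k}M\sum_{l=1}^k\cA^{l-k-1}q_l.$$
The symbol of $\mathcal T$ is $O((1+|\xi|)^{-1})$. By \eqref{high}, the time derivatives of the two sums telescope:
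$$\partial_t\sum_l(\cA^*)^{-l}p_l=q_1-(\cA^*)^{-k}Mp_k,\qquad\partial_t\sum_l\cA^{l-k-1}q_l=\cA^{-k}u-p_k.$$
Therefore
\begin{equation}\label{red}
\partial_t\tilde u+(1-\Delta)^{-k}Mu+F=0.
\end{equation}

\subsection{The dissipative structure}
We need two elementary facts about matrices. Call a matrix \emph{stable} if all its eigenvalues have positive real part.

(a) Consider a block tridiagonal matrix with invertible off-diagonal blocks. If its Hermitian part is nonnegative and controls the last component, then it is stable. Indeed, an eigenvector for an imaginary eigenvalue has last component zero, and then vanishes by recursion. In particular, $M$ is stable.

(b) Let $A$ be skew-Hermitian. Suppose that $PBP$ is stable on $\operatorname{Ran}P$ for each eigenprojection $P$ of $A$. Then $|e^{-t(rA+B)}|\le Ce^{-ct}$, uniformly for large real $|r|$. To see this, put $B_0=\sum PBP$ and solve $[A,Y]=B-B_0$. Conjugation by $I+Y/r$ turns $rA+B$ into $rA+B_0+O(1/r)$, and $B_0$ commutes with $A$.

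\begin{prop}\label{p31}
System \eqref{high}--\eqref{low} satisfies (D) and (N2). For small $\xi$, the linearized second block has a real semisimple eigenvalue $\omega(\xi)\approx|\xi|^{\sigma_1}$. Its eigenspace is a graph over the $h_0$ component and depends smoothly on $\xi$.
\end{prop}

\begin{proof}
The linearized blocks decouple. By a unitary change of basis, we may replace the symbol of $\cD$ by $i\varrho$, where $\varrho=\pm|\xi|$.

\textit{Step 1.} (The second block) In the order $h_0,g_1,h_1,\dots,g_a,h_a$ the matrix is tridiagonal. Its characteristic polynomial is real and depends only on $\varrho^2$. Its determinant is $\varrho^{2a}$, by repeated expansion along the first row and column.

At $\varrho=0$ the eigenvalue $0$ is simple, with eigenvector in the direction $h_0$, and the remaining $2\times2$ blocks are stable. This gives the assertions on $\omega$, and the bound $Ce^{-c|\xi|^{2a}t}$ for small $\xi$.

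For $\varrho\ne0$ the matrix is stable by (a). The eigenspaces of its principal part are $\{h_{l-1}=\pm g_l\text{ for all }l,\ h_a=0\}$ and the $h_a$ axis. The damping is positive definite on each of them. By (b) and compactness, the decay is uniformly exponential away from $\xi=0$.

\textit{Step 2.} (The first block) Write $1+i\varrho=re^{i\varphi}$, so that $r=(1+|\xi|^2)^{1/2}$. Multiplying $p_l$ by $e^{il\varphi}$ and $q_l$ by $e^{i(l-1)\varphi}$ replaces both $\cA$ and $\cA^*$ by $r$. Since $M$ is stable, we can choose an inner product on $\mathbb C^{2J+1}$ in which its Hermitian part is positive definite. By (a), the block is stable for every $r\ge1$. It remains to treat large $r$.

Write the equations for $z$ as $z_t+\Phi_1z=\iota u$, where $\Phi_1=rA+B$ and $\iota$ is the injection into the component $q_1$. The eigenspaces of $A$ are $\{q=\pm ip\}$. On them $PBP$ acts by
$$p_l\mapsto\pm\tfrac i2(p_{l+1}+p_{l-1})+\tfrac12\delta_{lk}Mp_k,$$
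where the terms $p_0$ and $p_{k+1}$ are omitted. By (a) and (b), $|e^{-t\Phi_1}|\le Ce^{-ct}$. The Hermitian part of $\Phi_1$ is bounded, so $H=\int_0^\infty e^{-t\Phi_1^*}e^{-t\Phi_1}dt\approx I$.

We have $|\Phi_1^{-1}|\lesssim r^{-1}$, and the $q_1$ component of $\Phi_1^{-1}\iota u$ is $r^{-2k}Mu$. Put $z'=z-\Phi_1^{-1}\iota u$. From $u_t=-q_1$ and \eqref{red} we obtain
\begin{align*}
z'_t+\Phi_1z'&=O\big(r^{-1}|z'|+r^{-2k-1}|\tilde u|\big),\\
\tilde u_t+r^{-2k}M\tilde u&=O\big(r^{-2k-1}(|\tilde u|+|z'|)\big).
\end{align*}
Thus $\mathcal E=|\tilde u|^2+\langle Hz',z'\rangle\approx|u|^2+|z|^2$ satisfies $\mathcal E'\le-cr^{-2k}\mathcal E$ for large $r$. This proves (D). The two steps also show that $\Phi(0)$ has no nonzero imaginary eigenvalue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (ii)]
Consider the linearized system. Take $u(0,x)=\chi(\lambda x)$ with $\hat\chi$ smooth and supported in an annulus, and let the other components vanish. By \eqref{red}, $\|\tilde u_t\|_2\lesssim\lambda^{-\sigma_2}\|w_0\|_2$. Hence at $t=c\lambda^{\sigma_2}$, with $c$ small,
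$$\|w(t)\|_2\gtrsim\|w_0\|_2\gtrsim\lambda^{-s}\|w_0\|_{H^s\cap L^1}.$$
As $\lambda\to\infty$, this contradicts \eqref{opt} if $s<\alpha\sigma_2/2$. It also shows that $\sigma_2$ cannot be improved in \eqref{D}. The eigenvalue $\omega$ shows the same for $\sigma_1$.
\end{proof}

\subsection{An obstruction to smooth continuation}
Fix $U_0\in C_c^\infty(\R^n)$ with $U_0(0)=1$ and $\partial_1U_0(0)=-2$. The solution of Burgers' equation with these data breaks before time $1$. The next lemma shows that this persists under perturbations which are small only in weak norms.

\begin{lem}\label{burg}
There are a ball $\mathcal B\subset\R^n$ and $\varepsilon_*>0$ with the following property. If $U,V\in C^1([0,1]\times\R^n)$ are real and $U(0)=U_0$, then
$$\sup_{0\le\tau\le1}\big(1+\|U\|_{L^2(\mathcal B)}\big)\|V-U\|_{H^1(\mathcal B)}+\|V_\tau+U\partial_1U\|_{L^1([0,1]\times\mathcal B)}\ge\varepsilon_*.$$
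\end{lem}

\begin{proof}
Denote the left side by $\varepsilon$, and the first basis vector of $\R^n$ by $e_1$. Let $\Psi_1(y,v)\ge0$ be smooth, positive at $(e_1,1)$, and supported in a small neighbourhood of that point. Define
$$\Psi(\tau,y,v)=\int_0^v(\partial_v\Psi_1)\big(y+(1-\tau)v'e_1,v'\big)\,dv',\qquad\Xi=\int_0^vv'\,\Psi_v(\tau,y,v')\,dv'.$$
These functions and their derivatives are bounded, and they vanish for $y$ outside a fixed ball $\mathcal B$. They satisfy $\Psi_\tau+\Xi_{y_1}=0$ and $\Psi(1,\cdot,\cdot)=\Psi_1$.

Put $W=V-U$ and $G=V_\tau+U\partial_1U+U\partial_1W$. Then $V_\tau+V\partial_1V=G+W\partial_1V$. We multiply by $\Psi_v(\tau,y,V)$ and integrate by parts:
$$\frac d{d\tau}\int\Psi(\tau,y,V)\,dy=\int\big(\Psi_vG-\Psi\,\partial_1W-\Psi_{y_1}W\big)\,dy.$$
The time integral of the right side is $O(\varepsilon)$. Since $\Psi_1\ge0$, it follows that $\int\Psi(0,y,U_0)\,dy\ge-C\varepsilon$.

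On the other hand, $(\partial_v\Psi_1)(y+ve_1,v)=(\frac d{dv}-\partial_{y_1})[\Psi_1(y+ve_1,v)]$. Hence
$$\int\Psi(0,y,U_0)\,dy=\int\Psi_1\big(y+U_0(y)e_1,U_0(y)\big)\,\big(1+\partial_1U_0(y)\big)\,dy.$$
The integrand vanishes unless $y$ is close to $0$, where $1+\partial_1U_0<0$. So this integral is a fixed negative number, which bounds $\varepsilon$ from below.
\end{proof}

\subsection{Blow-up}
We now prove Theorem \ref{thm2} (i). Choose $\vartheta>0$ with $s-n/2-1<\vartheta<\theta_*$. There are two cases.
\begin{itemize}
\item If $\vartheta<\sigma_2$, take $J=0$.
\item Otherwise $\alpha\vartheta<1+\sigma_2$. Put $2\delta_0=1+\sigma_2-\alpha\vartheta$, and take $J$ with $2J\delta_0>\vartheta$.
\end{itemize}
Let $\lambda\to\infty$, and set $T=\lambda^\vartheta$ and $\epsilon=(\log\lambda)^{-2}$.

\textit{Step 1.} (The data) Let $\chi_0\ge0$ be smooth, radial, positive at $0$ and supported near $0$. By Proposition \ref{p31}, the linearized second block has a real Schwartz solution $\bar w$, of size $O(\epsilon)$ at $t=0$, whose component $e\cdot h_0$ is
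$$\bar\phi(t,x)=\epsilon\int e^{ix\cdot\xi-t\omega(\xi)}\chi_0(\xi)\,d\xi.$$
With the first block equal to zero, $\bar w$ solves the nonlinear system. The function $\bar\phi(t,0)$ is decreasing. Since $n+1\ge\sigma_1$,
\begin{equation}\label{bg}
\bar\phi(t,0)\approx\epsilon(1+t)^{-\alpha},\qquad\int_0^T\|\nabla\bar\phi\|_\infty\,dt\lesssim\epsilon\log(1+T)\lesssim1.
\end{equation}
We obtain $w_0$ from $\bar w(0)$ by setting $u^0(0,x)=(\lambda T)^{-1}U_0(\lambda x)e$. Then
$$\|w_0\|_{H^s\cap L^1}\lesssim\epsilon+\lambda^{s-n/2-1-\vartheta}\to0.$$

Suppose that, for arbitrarily large $\lambda$, the smooth solution $w$ exists on $[0,T]$. The difference $w'=w-\bar w$ satisfies
$$w'_t+\sum_i\partial_i\big(A^i(\bar w)w'+Q^i(w')\big)+Lw'=0,$$
where $Q^i$ is the gradient of a cubic polynomial. Hence $\frac d{dt}\|w'\|_2^2\lesssim\|\nabla\bar\phi\|_\infty\|w'\|_2^2$. By \eqref{bg}, $\|w'(t)\|_2\lesssim\|w'(0)\|_2$ on $[0,T]$.

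\textit{Step 2.} (Rescaling) Use the variables $\tau=t/T$ and $y=\lambda x$. Multiply $u,\tilde u,U,z$ by $\lambda T$ and keep their names. Put $\psi=\lambda T(\phi-\bar\phi)$. Then $U(0)=U_0$ and
\begin{equation}\label{L2}
\sup_{0\le\tau\le1}\|(u,\tilde u,z,\psi)(\tau)\|_{L^2_y}\lesssim1.
\end{equation}
From now on $\cD$, $\Delta$ and $\partial_1$ act in $y$. Set $f(\tau)=\bar\phi(T\tau,0)$ and $K=(1-\lambda^2\Delta)^{-k}$. Equation \eqref{red} becomes
\begin{equation}\label{resc}
\partial_\tau\tilde u^j+\big((TKM+\lambda Tf\,\cD S)u\big)^j+\delta_{j0}\,U\partial_1U\,e=-\sgn(j)\cD(\psi'u^j),
\end{equation}
where $\psi'=\psi+\lambda T(\bar\phi-f)$. By \eqref{bg},
\begin{equation}\label{psi}
|\psi'|\le|\psi|+\ell_0(\tau)|y|,\qquad\int_0^1\ell_0\,d\tau\lesssim1,
\end{equation}
with $\ell_0(\tau)=T\|\nabla_x\bar\phi(T\tau)\|_\infty$.

Let $\chi\in C_c^\infty$ be real, radial and equal to $1$ near $0$. For $0<\kappa<1$ put $P=1-\chi(D_y/\kappa)$. By \eqref{L2} and Bernstein's inequality,
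\begin{equation}\label{lowcut}
\|(1-P)U\|_{W^{1,\infty}}+\|(1-P)\partial_1(U^2)\|_\infty\le C\kappa^{n/2},
\end{equation}
with $C$ independent of $\kappa$ and $\lambda$. It suffices to construct, for each fixed $\kappa$, functions $V$ such that as $\lambda\to\infty$
\begin{equation}\label{goal}
\sup_\tau\|V-PU\|_{H^1}\to0,\qquad\|V_\tau+P(U\partial_1U)\|_{L^1([0,1]\times\mathcal B)}\to0.
\end{equation}
Indeed, \eqref{L2}, \eqref{lowcut} and \eqref{goal} contradict Lemma \ref{burg} when $\kappa$ is small. In the rest of the proof, constants may depend on $\kappa$.

The rescaled symbol of $\mathcal T$ is $O((\lambda|\xi|)^{-1})$, so
\begin{equation}\label{tilde}
\|P(\tilde u-u)\|_{H^1}\lesssim\lambda^{-1}.
\end{equation}
If $J=0$, take $V=e\cdot P\tilde u^0$. The operator $TKP$ has norm $O(\lambda^{\vartheta-\sigma_2})$ on $L^2$, so \eqref{goal} follows from \eqref{resc} and \eqref{tilde}. We assume from now on that $J\ge1$.

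\textit{Step 3.} (Elimination of the two arms) For small $\zeta\in\mathbb C$, set $c_0=1$ and $c_{\pm(J+1)}=0$. Define $c_j(\zeta)$ for $1\le|j|\le J$ by
\begin{equation}\label{cj}
\sgn(j)\,c_j+\zeta\big(c_{j-1}-c_{j+1}+\mathbf 1_{\{|j|=J\}}c_j\big)=0.
\end{equation}
The Neumann series gives a unique solution. It is analytic in $\zeta$, has real Taylor coefficients, and satisfies $c_j=O(\zeta^{|j|})$. By \eqref{cj}, for every family $u$,
\begin{equation}\label{schur}
\sum_jc_j\big((M+\zeta^{-1}S)u\big)^j=E(\zeta)u^0,\qquad E:=c_{-1}-c_1.
\end{equation}

Uniqueness gives $c_{-j}(\zeta)=(-1)^jc_j(-\zeta)$. For imaginary $\zeta\neq0$ this implies $E=-2\operatorname{Re}c_1$. For such $\zeta$, multiply \eqref{cj} by $\bar c_j/\zeta$, sum over $1\le j\le J$ and take the real part. The result is $\operatorname{Re}c_1+|c_J|^2=0$. Thus $E=2|c_J|^2$ on the imaginary axis. By analyticity,
\begin{equation}\label{E}
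E(\zeta)=O(\zeta^{2J}).
\end{equation}

\textit{Step 4.} (Proof of \eqref{goal}) On the support of the symbol of $P$, we substitute for $\zeta$ the Fourier multiplier
$$Z=(\lambda f)^{-1}K\cD^{-1}=\mu(\tau)\,(\lambda^{-2}-\Delta)^{-k}\cD^{-1},\qquad\mu(\tau)=\frac1{\lambda^{1+\sigma_2}f(\tau)}.$$
The function $\mu$ is increasing. By \eqref{bg}, $\mu_1:=\mu(1)\le\lambda^{-\delta_0}$ for large $\lambda$. On this support, $Z/\mu$ has a symbol of order $-1-\sigma_2$, with all seminorms bounded uniformly in $\lambda$. Hence for $j\ne0$ the operator $c_j(Z)P$ has a symbol of the same order, with seminorms $O(\mu_1)$. All these operators preserve real functions, and they commute with each other and with $\cD$.

Define
$$V=e\cdot\sum_{|j|\le J}c_j(Z)P\tilde u^j.$$
By \eqref{L2} and \eqref{tilde}, $\|V-PU\|_{H^1}\lesssim\lambda^{-1}+\mu_1$. Since $\lambda Tf\cD=TKZ^{-1}$, equations \eqref{resc} and \eqref{schur} give
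\begin{multline*}
V_\tau+P(U\partial_1U)=e\cdot\Big\{-TKE(Z)Pu^0+\sum_{j\ne0}\big(\partial_\tau c_j(Z)\big)P\tilde u^j\\
-\sum_{j\ne0}\sgn(j)\,c_j(Z)P\cD(\psi'u^j)\Big\}.
\end{multline*}
By \eqref{E}, the first term is $O(T\mu_1^{2J})$ in $L^2$. This tends to zero by the choice of $J$. The second term is $O(\mu'(\tau))$ in $L^2$, and $\int_0^1\mu'\,d\tau\le\mu_1$.

In the third term, $c_j(Z)P\cD$ has a smooth symbol of negative order $-\sigma_2$. Its convolution kernel $\mathcal K$ therefore satisfies $\int(1+|y|)|\mathcal K|\,dy\lesssim\mu_1$. By \eqref{psi}, \eqref{L2} and Young's inequality,
$$\|\mathcal K*(\psi'u^j)\|_{L^1(\mathcal B)}\lesssim\mu_1\big(\|\psi u^j\|_1+\ell_0\|u^j\|_2\big)\lesssim\mu_1(1+\ell_0(\tau)).$$
The time integral is $O(\mu_1)$. This proves \eqref{goal}.

Hence for all large $\lambda$ the smooth solution breaks down by time $T$. The proof of Theorem \ref{thm2} is complete. \qed

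\section{The proof of Theorem \ref{thm3}}\label{s4}
System \eqref{three} is \eqref{high} with $n=d=k=1$ and $J=0$, in which case the two blocks do not interact. Its speeds at the origin are $0$ and $\pm1$. By Section \ref{s3}, it satisfies (D) and (N2), and has $s_G\ge7/2$. It remains to prove the upper bound.

Let $s>7/2$, and use the notation of Section \ref{s2} with $\theta=2$. Then $\gamma(\ell)=1/4+\ell/2$ for $\ell\in\mathcal I$. Put $A=(A^0)^{-1}A^1$ and $B=(A^0)^{-1}L$. For dyadic $\lambda\ge1$, the Littlewood--Paley piece $w_\lambda=P_\lambda w$ satisfies
$$\partial_tw_\lambda+A(w)\partial_xw_\lambda+B(w)w_\lambda=F_\lambda:=[A,P_\lambda]w_x+[(A^0)^{-1},P_\lambda]Lw.$$
Split each coefficient at frequency $\lambda/16$. The commutator with the low part has norm $O(\lambda^{-1}\|w_x\|_\infty)$, and it acts only on frequencies comparable to $\lambda$. We estimate the high part of the coefficient in $L^2$, and $w_x$ or $Lw$ in $L^\infty$. With \eqref{comp} this gives, for $\ell>0$,
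\begin{equation}\label{comm}
\Big(\sum_{\lambda\ge1}\lambda^{2\ell}\|F_\lambda\|_2^2\Big)^{1/2}\lesssim b\,\|w\|_{\dot H^\ell}.
\end{equation}

\begin{prop}
There is $\lambda_0$ such that, for $\lambda\ge\lambda_0$ and as long as $N(t)$ is small,
\begin{equation}\label{dy}
\|w_\lambda(t)\|_2\lesssim e^{-ct/\lambda^2}\|w_\lambda(t/2)\|_2+\int_{t/2}^t\big(b\|w_\lambda\|_2+\|F_\lambda\|_2\big)\,d\tau.
\end{equation}
\end{prop}

\begin{proof}
The eigenvalues of $A(w)$ are real and simple. Hence for small $(w,\zeta)$ there are an invertible matrix $Y=\sum_iY_i(w)\zeta^i$ and a diagonal matrix $D=\sum_iD_i(w)\zeta^i$, with smooth real coefficients, such that
\begin{equation}\label{diag}
Y(A+\zeta B)=DY.
\end{equation}
The entries of $D_1(w)$ are $r\cdot Lr\ge0$, where $r$ runs over the $A^0(w)$-normalized eigenvectors of $A(w)$. Taking $\zeta=1/(i\xi)$, we see that the eigenvalues of $\Phi(\xi)$ have real parts $D_1(0)-\xi^{-2}D_3(0)+O(\xi^{-4})$. By (D), each diagonal entry therefore has $D_1(0)>0$ or $D_3(0)<0$.

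Let $Z$ be the real skew-adjoint multiplier with symbol $\tilde\chi(\xi/\lambda)/(i\xi)$. Here $\tilde\chi$ is an even annular cutoff, with $\tilde\chi(\xi/\lambda)=1$ on the spectrum of $P_\lambda$. Then $\|Z\|\lesssim\lambda^{-1}$ and $\|[Z^i,a]\|\lesssim\lambda^{-i-1}\|a_x\|_\infty$ on $L^2$. Set
$$V=\sum_{i=0}^3Y_i(w)Z^iw_\lambda.$$
For large $\lambda$ we have $\|V\|_2\approx\|w_\lambda\|_2$ and $\|ZV\|_2^2\ge(c\lambda^{-2}-Cb)\|V\|_2^2$. We commute $Z$ with the coefficients, use $Z\partial_xw_\lambda=w_\lambda$, and apply \eqref{diag} up to order $\zeta^3$. This gives
$$\|V_t+(D_0\partial_x+D_1+D_2Z+D_3Z^2)V\|_2\lesssim(b+\lambda^{-3})\|V\|_2+\|F_\lambda\|_2.$$
Take the inner product with $V$. Up to $O(b\|V\|_2^2)$, the terms with $D_0$ and $D_2$ vanish, and the other two give
$$\int\big(D_1V\cdot V-D_3ZV\cdot ZV\big)\,dx\ge c\|ZV\|_2^2.$$
For large $\lambda$ the term $\lambda^{-3}\|V\|_2^2$ is absorbed. We obtain
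$$\frac d{dt}\|V\|_2^2+c\lambda^{-2}\|V\|_2^2\lesssim\big(b\|V\|_2+\|F_\lambda\|_2\big)\|V\|_2,$$
which implies \eqref{dy}.
\end{proof}

Let $w^h=\sum_{\lambda\ge\lambda_0}w_\lambda$. By \eqref{comm}, \eqref{dy} and \eqref{en}, for $0<\ell\in\mathcal I$,
\begin{align*}
\|w^h(t)\|_{\dot H^\ell}&\lesssim(1+t)^{-(s-\ell)/2}\|w(t/2)\|_{H^s}+\int_{t/2}^tb\,\|w\|_{\dot H^\ell}\,d\tau\\
&\lesssim(I_0+N^2)(1+t)^{-\gamma(\ell)}.
\end{align*}
The bound for $\ell=0$ follows from the one for $\ell=1$. Proposition \ref{p22}, with a constant $\rho$, controls the remaining frequencies. Thus \eqref{boot} holds, and Theorem \ref{thm3} follows. \qed

\section{Appendix}\label{s5}
We apply the above arguments to two of the models with regularity-loss listed in \cite{XMK1}.

\subsection{A radiating gas model}
Consider the hyperbolic-elliptic system of \cite{HK},
\begin{equation}\label{rad}
u_t+uu_x+q_x=0,\qquad q_{xxxx}-q_{xx}+q+u_x=0,\qquad x\in\R.
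\end{equation}

\begin{prop}
For \eqref{rad}, with the optimal rate $(1+t)^{-1/4}$, one has $s_G=s_D=7/2$.
\end{prop}

\begin{proof}
The system is equivalent to $u_t+uu_x+\Phi(D)u=0$, where $\Phi(\xi)=\xi^2/(1+\xi^2+\xi^4)\ge0$. The proofs of Propositions \ref{p21} and \ref{p22} apply with $b=\|u_x\|_\infty$ and $Q^0=0$. Estimate \eqref{dy} is now the plain $L^2$ estimate for $u_\lambda$. Hence $s_D\le7/2$, as in Section \ref{s4}.

For $s<7/2$, take the data $(\lambda T)^{-1}U_0(\lambda x)$ with $T=\lambda^\vartheta$ and $\max\{0,s-3/2\}<\vartheta<2$. They tend to zero in $H^s\cap L^1$. Suppose that the solution is smooth on $[0,T]$, and rescale it as in Section \ref{s3}. Its $L^2$ norm does not increase, and $T\Phi(\lambda D_y)P$ has norm $O(\lambda^{\vartheta-2})$. So $V=PU$ satisfies \eqref{goal}, which contradicts Lemma \ref{burg}.
\end{proof}

\subsection{The Timoshenko system with a nonlinear shear law}
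Consider
\begin{equation}\label{tim}
\left\{\begin{array}{ll}
v_t-u_x+y=0,&u_t-S_1(v)_x=0,\\
z_t-y_x=0,&y_t-S_2(z)_x-S_1(v)+\nu y=0.
\end{array}\right.
\end{equation}
Here $\nu>0$, and $S_1,S_2$ are smooth with $S_1(0)=S_2(0)=0$, $S_1'(0)=1$ and $0<S_2'(0)\ne1$. For $S_1(v)=v$, small data in $B^{3/2}_{2,1}$ give global solutions \cite{XMK2}.

\begin{prop}
System \eqref{tim} has $s_D\le7/2$. If $S_1''(0)\ne0$ and $0\le s<5/2$, there are $C_c^\infty$ data, arbitrarily small in $H^s\cap L^1$, whose solutions blow up in finite time. In this case $5/2\le s_G\le s_D\le7/2$.
\end{prop}

\begin{proof}
In the variables $w=(S_1(v),u,S_2(z),y)$ the system has the form \eqref{sys} and satisfies (N2). Its four speeds are distinct. By \cite{IHK}, estimate \eqref{D} holds with $\sigma_1=\sigma_2=2$. So Theorem \ref{thm3} gives the upper bound.

For the blow-up we use Lax's variables \cite{Lax}. The argument is close in spirit to the wave-breaking criteria of \cite{LPS}. Let $c=\sqrt{S_1'(v)}$ and $r_{1,2}=u\mp\int_0^vc$. Define $r_{3,4}$ in the same way from $(y,z,S_2)$. Let $c_i$ be the corresponding speeds, and put $D_i=\partial_t+c_i\partial_x$ and $p_i=|c_i|^{1/2}\partial_xr_i$. Then
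\begin{equation}\label{ri}
D_1r_1=cy,\qquad D_2r_2=-cy,\qquad D_3r_3=D_4r_4=S_1(v)-\nu y.
\end{equation}
We differentiate in $x$ and use $D_1v=\partial_xr_2-y$ and its analogues. The mixed quadratic terms cancel, and for small $w$
$$D_ip_i=k_i(w)p_i^2-\sum_jb_{ij}p_j+O(|w||p|).$$
The $b_{ij}$ are constants with $b_{11}=b_{22}=0$ and $b_{33}=b_{44}=\nu/2$, and $k_1(0)=S_1''(0)/4$. Changing the sign of $r_1$ if necessary, we assume $k_1(0)=2k_0>0$.

For $j\ne i$ we have $D_ir_j=(c_i-c_j)\partial_xr_j+O(|w|)$. Since the speeds are distinct, there are constants $e_{ij}$ such that $\tilde p_i=p_i+\sum_{j\ne i}e_{ij}r_j$ satisfies
$$D_i\tilde p_i=k_i(w)\tilde p_i^2-b_{ii}\tilde p_i+O\big(|w|(1+|\tilde p|)\big).$$
Put $g=\sup_x\tilde p_1$ and $h=\max\{\sup_x(-\tilde p_1),\ \max_{i\ge2}\|\tilde p_i\|_\infty\}$. These functions are locally Lipschitz. While $h\le g$ and $\|w\|_\infty$ is small, evaluation at the extremal points gives, for almost every $t$,
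\begin{equation}\label{ric}
g'\ge k_0g^2-\mathcal R,\qquad h'\le C_0h^2+\mathcal R,\qquad\mathcal R=C\|w\|_\infty(1+g).
\end{equation}

Let $\kappa=\min\{1,k_0/(4C_0)\}$, and choose $\chi\in C_c^\infty$ with $\sup(-\chi')<\kappa\sup\chi'$. Take $r_1(0,x)=\lambda^{-1-\vartheta}\chi(\lambda x)$ and $r_2=r_3=r_4=0$ at $t=0$, where $\max\{0,s-3/2\}<\vartheta<1$. As $\lambda\to\infty$, these data tend to zero in $H^s\cap L^1$, and
$$g(0)\approx\lambda^{-\vartheta},\qquad h(0)<\kappa g(0),\qquad\|w_0\|_2\approx\lambda^{-\vartheta-3/2}=o\big(g(0)^{5/2}\big).$$

Consider the maximal time interval on which the solution is smooth, $\|w\|_\infty$ is below a small fixed constant, $h\le\kappa g$ and $\mathcal R\le\kappa k_0g^2/8$. There \eqref{ric} gives $g'\ge k_0g^2/2$ and $(h-\kappa g)'<0$. The physical energy does not increase, so
$$\|w\|_\infty^3\lesssim\|w\|_2^2\|w_x\|_\infty\lesssim\|w_0\|_2^2\,(g+\|w\|_\infty).$$
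Hence $\|w\|_\infty=o(g^2)$, uniformly while $g(0)\le g\le1$. After $g$ reaches $1$, the remaining part of the interval has length at most $2/k_0$. On that part, \eqref{ri} and Gronwall's inequality give $\|w\|_\infty=o(1)$.

In both ranges $\|w\|_\infty=o(1)$ and $\mathcal R=o(g^2)$. So for large $\lambda$ the interval can end only with a loss of smoothness. It is finite because $g'\ge k_0g^2/2$.
\end{proof}

\begin{rem}
We do not know the exact index of \eqref{tim}. Unlike the slow waves of \eqref{three} and \eqref{rad}, its shear waves have a dispersion of order $|\xi|^{-1}$. This is stronger than their damping, and the upper bound makes no use of it.
\end{rem}

\end{document}
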